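# Orthogonal modular varieties of general type, by counting short vectors

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Gritsenko, Hulek and Sankaran on the Kodaira dimension of orthogonal modular varieties of unimodular and K3 type. One mean value inequality bounds the obstructions from both the branch divisor and the cusps. The proof uses no mass formula, no classification of orbits of reflective vectors, and no cusp forms of low weight. It improves every bound in the theorem and shows unconditionally that the modular variety of $II_{2,34}$ is of general type.

## 1. Introduction

Let $L$ be an even lattice of signature $(2,n)$. Let $\mathcal D$ be a component of
$$\{[z]\in\mathbb P(L_{\mathbb C}) : (z,z)=0,\ (z,\bar z)>0\}.$$
Let $\widetilde O^+(L)$ be the group of isometries of $L$ that preserve $\mathcal D$ and act trivially on $L^\vee/L$. Put $\mathcal F_L=\widetilde O^+(L)\backslash\mathcal D$. For the lattices
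$$II_{2,8m+2}=2U\oplus mE_8(-1),\qquad 2U\oplus mE_8(-1)\oplus\langle-2d\rangle$$
we write $\mathcal F^{(m)}_{II}$ and $\mathcal F^{(m)}_{2d}$ respectively.

### Known results

Gritsenko, Hulek and Sankaran [GHS3, Theorem 1.1] proved that the following varieties are of general type:

- $\mathcal F_{II}^{(m)}$ and $\mathcal F_{2d}^{(m)}$ for $m\ge5$ and all $d\ge 1$;
- $\mathcal F_{2d}^{(4)}$ for $d\ge3$, $d\neq4$;
- $\mathcal F_{2d}^{(3)}$ for $d\ge1346$;
- $\mathcal F_{2d}^{(1)}$ for $d\ge1537488$.

They treated $m=2$ by a different method in [GHS2]. Ma extended the method of [GHS3] to arbitrary lattices. He found that $\mathcal F_L$ is of general type whenever $n\ge42$ [Ma1], and for all but finitely many $L$ with $n\geq 9$ [Ma2].

Recently Müller and Scheithauer [MS] used Eisenstein series of small weight to prove that $\mathcal F_{II}^{(3)}$ is of general type. They proved the same for $\mathcal F_{II}^{(4)}$, assuming that there are at most $10^{33}$ chiral positive definite even unimodular lattices of rank $32$.

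### What is new

Put
$$A_n=\frac{(2\pi)^{n/2+1}}{(n/2)!}.$$

**Theorem 1.** *Let $L=2U\oplus E_8(-1)\oplus L_0$ be an even lattice of signature $(2,n)$ with $n\ge11$. If $|\det L|\ge A_n^2$, then $\mathcal F_L$ is of general type.*

We have
$$A_{11}<536,\qquad A_{27}<16.23,\qquad A_{34}<0.66,\qquad A_{35}<0.39,$$
and $A_{n+2}/A_n=4\pi/(n+2)<1$ for $n\ge 11$. So Theorem 1 gives the following corollary, which contains all four parts of [GHS3, Theorem 1.1].

**Corollary 2.** *The following varieties are of general type:*

1. *$\mathcal F_{II}^{(m)}$ and $\mathcal F_{2d}^{(m)}$ for $m\ge4$ and all $d\geq 1$;*
2. *$\mathcal F_{2d}^{(3)}$ for $d\ge132$;*
3. *$\mathcal F_{2d}^{(1)}$ for $d\ge144000$.*

In §7 we also recover the result of [MS] on $\mathcal F_{II}^{(3)}$ in a few lines, and lower Ma's bound from $42$ to $33$.

### The method

Pluricanonical forms come from modular forms that vanish sufficiently along the branch divisor and at the cusps. The proof in [GHS3] treats these two obstructions with separate tools.

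- For the branch divisor, it classifies the orbits of reflective vectors and their orthogonal complements. It then compares exact volumes, computed family by family in [GHS1] from Siegel's mass formula and local densities.
- For the cusps, it constructs cusp forms of low weight. This needs the Jacobi lifting, a cuspidality theorem for the lifting, and dimension formulas for Jacobi forms, including the Skoruppa–Zagier formula in weight $2$.

We use none of this. Up to normalisation, each obstruction is bounded by the average number of lattice vectors of a fixed norm whose projection to a positive plane is short. The norm is negative for the branch divisor and zero for the cusps. Lemma 3 bounds these averages by counting solutions of a single congruence. All cases then follow from one inequality.

Several ideas are borrowed. The count of Taylor coefficients in §4 is that of [GHS3, Proposition 4.1], and we reprove it. Counting boundary conditions goes back to Tai [T]. Lemma 3 is a weak form of a mean value theorem of Siegel [Si], and its proof is in the spirit of [ERS] and [EM]. Lemma 5 is a Sturm-type bound (compare [PY]), proved by the specialisation argument familiar from [EZ].

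## 2. Notation and quoted results

Let $L$ be a lattice of the form in Theorem 1. The hypothesis on $\det L$ is used only in §6. Write $Q(x)=(x,x)/2$ and $\mathbf e(t)=\exp(2\pi i t)$. Put $\Gamma=\pm\widetilde O^+(L)$, so that $\mathcal F_L=\Gamma\backslash\mathcal D$. Let $\Gamma_x$ denote the stabiliser of a vector $x$.

A modular form of weight $k$ is a $\Gamma$-invariant holomorphic function on the cone over $\mathcal D$ that is homogeneous of degree $-k$. We write $M_k(\Gamma)$ and $S_k(\Gamma)$ for the spaces of modular forms and cusp forms.

Volumes in complex dimension $j$ are taken with respect to $\omega^j/j!$, where
$$\omega=-\tfrac{i}{2\pi}\,\partial\bar\partial\log(z,\bar z).$$
The volume of a quotient means the volume of a fundamental domain. Put $V=\operatorname{vol}(\Gamma\backslash\mathcal D)$.

**Mirrors.** For $x\in L_{\mathbb Q}$ with $Q(x)<0$, put $H_x=\mathcal D\cap x^\perp$. We call $H_x$ a *mirror* if the reflection $\sigma_x(y)=y-(y,x)x/Q(x)$ lies in $\Gamma$.

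**Cusps.** Let $e\in L$ be primitive and isotropic. Choose an isotropic $f\in L_{\mathbb Q}$ with $(e,f)=1$, and identify the real Lorentzian space $W=e^\perp/\mathbb Re$ with $\{e,f\}^\perp$. Then $\mathcal D$ is parametrised by
$$z=f+Z-Q(Z)e,\qquad Z=X+iY\in W+iC,$$
where $C$ is one component of $\{Q>0\}\subset W$. In these coordinates $(z,\bar z)=4Q(Y)$. The translation $Z\mapsto Z+v$ is induced by the isometry
$$u_v(x)=x+(x,e)v-(x,v)e-Q(v)(x,e)e.$$

The group $\Gamma_e$ acts on $Z$ by affine maps. Its translations form a lattice $M_e\subset W$, and its linear parts form an arithmetic group $\overline\Gamma_e$ acting on $C$. A cusp form has an expansion
$$F(z)=\sum_{\lambda\in M_e^\vee\cap C}a_e(\lambda)\,\mathbf e((\lambda,Z)).$$
The set of $\lambda$ with $a_e(\lambda)\ne0$ is $\overline\Gamma_e$-invariant and independent of $f$.

We quote four general results. The first two are also quoted in [GHS3], and the third is part of the construction of toroidal compactifications. Only the fourth is an additional input.

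**(F1) Extension criterion.** *Let $n\ge 9$ and let $\ell>0$ be even. A form $F\in S_{n\ell}(\Gamma)$ defines an $\ell$-canonical form $F\,(dZ)^\ell$ on a smooth projective model of $\mathcal F_L$ if*

- **(a)** *$F$ vanishes to order at least $\ell$ along every mirror, and*
- **(b)** *at every $e$, we have $(\lambda,v)\ge\ell$ whenever $a_e(\lambda)\ne0$ and $0\ne v\in M_e\cap\overline C$.*

This is Tai's criterion [AMRT, IV.1], combined with the existence of a toroidal compactification that has canonical singularities and whose only branch divisors come from mirrors [GHS2, Theorem 2.1]. See also the corrections in [Ma2, Appendix] and [Ma3], and note that $-1\in\Gamma$.

**(F2) Growth of spaces of modular forms** ([Mu]; see [GHS1, §1]). *Let $\Gamma'\ni-1$ be an arithmetic group for a lattice of signature $(2,j)$, $j\ge3$, with domain $\mathcal D'$. For even $k\to\infty$, both $M_k(\Gamma')$ and $S_k(\Gamma')$ have dimension $(\operatorname{vol}(\Gamma'\backslash\mathcal D')+o(1))\,k^j$.*

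**(F3) Reduction theory** ([AMRT, Chapters II–III], [Lo, §4]). *There are finitely many $\Gamma$-orbits of mirrors and of primitive isotropic vectors. The action of $\overline\Gamma_e$ on $C$ has a rational polyhedral fundamental cone $\Pi\subset\overline C$.*

For the last result, write $L=U\oplus M$ and let $e,f$ be the standard basis of $U$. Let $G$ be the identity component of $O(L_{\mathbb R})$, and put $\Gamma_0=\Gamma\cap G$. Then $u_v\in\Gamma_0$ for $v\in M$. Let $h_t\in G$ send $e$ to $e/t$ and $f$ to $tf$, and fix $M$ pointwise.

**(F4) Expanding horospheres equidistribute** ([KM, §2.2], [Sh]). *As $t\to\infty$, the uniform probability measures on the tori $\{\Gamma_0u_vh_t: v\in M_{\mathbb R}/M\}$ converge weakly to the invariant probability measure on $\Gamma_0\backslash G$.*

This is a standard consequence of mixing, and its proof involves no arithmetic.

## 3. The mean value inequality

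For $x\in L_{\mathbb R}$ and $[z]\in\mathcal D$, put
$$p_z(x)=\frac{|(x,z)|^2}{(z,\bar z)},\qquad T_x(P)=\{[z]\in\mathcal D: p_z(x)\le P\}.$$
Thus $p_z(x)$ is the value of $Q$ on the projection of $x$ to the positive plane spanned by $\operatorname{Re}z$ and $\operatorname{Im}z$. The set $T_x(P)$ is a tube around $H_x$ if $Q(x)<0$, and a horoball if $x$ is isotropic. Put
$$\beta=0.525\,A_n\,|\det L|^{-1/2}.$$

**Lemma 3.** *Let $q\ge0$. Let $S$ be a $\Gamma$-invariant set of nonzero vectors $x\in L^\vee$ with $Q(x)=-q$, and suppose that $S$ meets at most $N$ cosets of $L$. Then for all $P>0$,*
$$\sum_{x\in\Gamma\backslash S}\operatorname{vol}\big(\Gamma_x\backslash T_x(P)\big)\le N\beta\,\big((q+P)^{n/2}-q^{n/2}\big)\,V.$$

*Proof.* **Step 1: a congruence.** Let $\Lambda=U\oplus E_8(-1)$, which is unimodular of rank $10$. If $a$ is prime to $c$, then
$$\Big|\sum_{w\in\Lambda/c\Lambda}\mathbf e\big(aQ(w)/c\big)\Big|^2=\sum_{w,y\in\Lambda/c\Lambda}\mathbf e\big(a(Q(y)+(w,y))/c\big)=c^{10}.$$
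Detect congruences modulo $b$ by additive characters, and group the characters by their order $c$. For all integers $j$ and $b\geq 1$ this gives
$$\#\{w\in\Lambda/b\Lambda: Q(w)\equiv j \bmod b\}\le b^9\sum_{c\mid b}\frac{\varphi(c)}{c^{5}}\le\frac{\zeta(4)}{\zeta(5)}\,b^9<1.05\,b^9.$$
Write $L=U\oplus M$ with $M=\Lambda\oplus L_0$. Fixing the $L_0$-component first, we deduce:

$(*)$ In each coset of $M$ in $M^\vee$, the vectors $w$ with $Q(w)+q\in b\mathbb Z$ form at most $1.05\,b^{n-1}$ classes modulo $bM$.

**Step 2: two invariant measures.** The group $G$ acts transitively on the quadric $\Omega=\{x\in L_{\mathbb R}\setminus\{0\}: Q(x)=-q\}$. It preserves the measure $\nu=dx/dQ$, where $dx$ gives volume $1$ to an orthonormal cube. It also preserves the measure
$$\nu_S(E)=\int_{\Gamma_0\backslash G}\#(S\cap gE)\,dg,$$
where $dg$ has total mass $1$. We claim that
$$\nu_S\le1.05\,N\,|\det L|^{-1/2}\,\nu.\tag{1}$$
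It suffices to check (1) on one nonempty open set $E$ with $\nu(E)<\infty$. Indeed, $\nu_S$ is then locally finite and invariant, hence a multiple of $\nu$.

Write $x=ae+bf+w$ with $w\in M_{\mathbb R}$, so that $Q(x)=ab+Q(w)$. Where $b>0$, the pair $(b,w)$ gives coordinates on $\Omega$, and $\nu=db\,dw/b$. Take
$$E=\{1<b<2,\ w\in B\},$$
where $B$ is a bounded open set of volume $1$. Then $\nu(E)=\log2$, and
$$u_vh_tE=\{t<b<2t,\ w\in B+bv\}.$$
Every vector of $S$ has $a,b\in\mathbb Z$, and so satisfies $Q(w)+q\in b\mathbb Z$. The lattice $bM$ has covolume $b^n|\det L|^{1/2}$. By $(*)$, the average of $\#(S\cap u_vh_tE)$ over $v\in M_{\mathbb R}/M$ is therefore at most
$$\sum_{t<b<2t}\frac{1.05\,N\,b^{n-1}}{b^n\,|\det L|^{1/2}}.$$
As $t\to\infty$, this sum tends to $1.05\,N|\det L|^{-1/2}\log2$. The function $g\mapsto\#(S\cap gE)$ is nonnegative and lower semicontinuous. So by (F4), $\nu_S(E)$ is at most this limit. This proves (1).

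**Step 3: unfolding.** Fix $[z_0]\in\mathcal D$ and apply (1) to $E=\{x\in\Omega: p_{z_0}(x)\le P\}$. Split $L_{\mathbb R}$ into the positive plane of $z_0$ and its orthogonal complement. The ball $\{|y|^2/2\le r\}$ in $\mathbb R^j$ has volume $(2\pi r)^{j/2}/(j/2)!$, so
$$\nu(E)=\int_0^P2\pi\,\frac{d}{dp}\left(\frac{(2\pi(q+p))^{n/2}}{(n/2)!}\right)dp=A_n\big((q+P)^{n/2}-q^{n/2}\big).$$
On the other hand, $\nu_S(E)$ is the mean over $[z]\in\Gamma\backslash\mathcal D$ of $\#\{x\in S: [z]\in T_x(P)\}$. The vectors of $S$ come in pairs $\pm x$. The group $\Gamma/\{\pm1\}$ acts effectively on $\mathcal D$, and the stabiliser in it of such a pair is $\Gamma_x$. Hence
$$\nu_S(E)=\frac2V\sum_{x\in\Gamma\backslash S}\operatorname{vol}\big(\Gamma_x\backslash T_x(P)\big).$$
Substituting both expressions into (1) proves the lemma. ∎

From now on, $\ell$ tends to infinity through even integers.

## 4. The mirrors

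**Proposition 4.** *Let $k=n\ell$. Condition (a) defines a subspace of $S_k(\Gamma)$ of codimension at most $(1.8\,\beta+o(1))\,Vk^n$.*

*Proof.* **Step 1: two possible norms.** Let $N$ be the order of the group $(2L^\vee+L)/L$. Let $H_r$ be a mirror with $r\in L$ primitive, and put $x=r/Q(r)$. Then $\sigma_r(y)=y-(y,r)x$, and $(y,r)$ takes every integer value as $y$ runs through $L^\vee$.

If $\sigma_r$ acts trivially on $L^\vee/L$, then $x\in L$, and so $Q(x)=-1$. Otherwise $\sigma_r$ acts as $-1$, so $2y\equiv(y,r)x\bmod L$ for all $y\in L^\vee$. In that case $x$ generates $(2L^\vee+L)/L$. Since $x$ has order $|Q(r)|$ modulo $L$, we get $Q(x)=1/Q(r)=-1/N$.

Thus every mirror is $H_x$ for a vector $x$ in one of two $\Gamma$-invariant sets of vectors with $\sigma_x\in\Gamma$. The first set has $q=1$ and lies in $L$. The second is needed only if $N\ge2$; it has $q=1/N$ and meets at most $N$ cosets of $L$.

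**Step 2: the total volume of the mirrors.** Let $H_x$ be a mirror with $Q(x)=-q$. Take $[z_0]\in H_x$ with $(z_0,\bar z_0)=1$. The geodesic disc normal to $H_x$ at $[z_0]$ is
$$z=z_0+sx+qs^2\bar z_0,\qquad q|s|^2<1.$$
On this disc $(z,\bar z)=(1-q|s|^2)^2$. So near $s=0$, the form $\omega$ is asymptotically $2q/\pi$ times Euclidean area, and $p_z(x)\sim4q^2|s|^2$. The normal slice of $T_x(P)$ therefore has area asymptotic to $P/(2q)$ as $P\to0$.

This picture is the same at all points of $H_x$, by homogeneity. The subgroup of $\Gamma_x$ acting trivially on $H_x$ is $\{1,-\sigma_x\}$, and it acts on the slice by $s\mapsto\pm s$. Hence
$$\operatorname{vol}(\Gamma_x\backslash T_x(P))\sim\frac P{4q}\operatorname{vol}(\Gamma_x\backslash H_x)\qquad(P\to0).$$
Apply Lemma 3 to each set from Step 1, multiply by $4q/P$, and let $P\to0$. Summing over the $\Gamma$-orbits of mirrors, we get
$$\sum\operatorname{vol}(\Gamma_x\backslash H_x)\le2n\beta\,(1+2^{1-n/2})\,V.\tag{2}$$
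Here we used $N\cdot N^{-n/2}\le2^{1-n/2}$ for $N\geq2$.

**Step 3: Taylor coefficients.** A form $F\in S_k(\Gamma)$ is invariant under $\sigma_x$, so it vanishes to even order along the mirror $H_x$. Suppose that this order is at least $2j$. Then $F(z)/(x,z)^{2j}$ restricts to a modular form of weight $k+2j$ for $\Gamma_x$ on $H_x$. If this restriction is zero, the order is at least $2j+2$.

By (F2), the orbit of $H_x$ therefore imposes at most
$$\sum_{0\le j<\ell/2}\dim M_{k+2j}(\Gamma_x)=\operatorname{vol}(\Gamma_x\backslash H_x)\,\frac{(k+\ell)^n-k^n}{2n}+o(k^n)$$
linear conditions. Now sum over the orbits using (2). The result follows because, for $n\ge11$,
$$\big((1+1/n)^n-1\big)\,(1+2^{1-n/2})<1.72\cdot1.045<1.8.\qquad ∎$$

## 5. The cusps

We first show that condition (b) follows from the vanishing of the Fourier coefficients of small norm. We then count those coefficients.

**Lemma 5.** *Let $F\in S_k(\Gamma)$ with $k\ge6\ell$. Suppose that, at every primitive isotropic $e\in L$, we have $a_e(\lambda)=0$ whenever $Q(\lambda)\le k\ell/6$. Then $F$ satisfies (b).*

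*Proof.* If $v\in M_e$, then $u_{2v}=u_v^2$ acts trivially on $L^\vee/L$. So $(x,2v)\in\mathbb Z$ for all $x\in L^\vee\cap e^\perp$, which means that $2v\in(L\cap e^\perp)/\mathbb Ze$. It therefore suffices to prove
$$a_e(\lambda)\neq0\ \Longrightarrow\ (\lambda,v)\ge2\ell$$
for every primitive vector $v$ of $(L\cap e^\perp)/\mathbb Ze$ lying in $\overline C$.

If $Q(v)>0$, then $Q(v)\ge1$. The reverse Cauchy–Schwarz inequality gives
$$(\lambda,v)\ge2\sqrt{Q(\lambda)Q(v)}\ge2\sqrt{k\ell/6}\ge2\ell.$$

Now let $Q(v)=0$, and fix $t$ with $0<t<2\ell$. We must show that
$$F_t(Z)=\sum_{(\lambda,v)=t}a_e(\lambda)\,\mathbf e((\lambda,Z))$$
is zero. Lift $v$ to $e'\in L$, so that $e,e'$ is a basis of a primitive isotropic sublattice. Choose $f,f'\in L_{\mathbb Q}$ that are dual to $e,e'$ and span an isotropic plane. For $\tau,\tau'$ in the upper half plane, put
$$z(\tau,\tau')=f+\tau f'+\tau'(e'-\tau e).$$
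This is the point $Z=\tau f'+\tau'e'$. The coefficient of $\mathbf e(t\tau')$ in $F(z(\tau,\tau'))$ is
$$\phi(\tau)=\sum_{(\lambda,e')=t}a_e(\lambda)\,\mathbf e\big((\lambda,f')\tau\big).$$
The orthogonal complement of $e',f'$ in $W$ is negative definite, so $Q(\lambda)\le(\lambda,e')(\lambda,f')$. Hence every exponent occurring in $\phi$ satisfies
$$(\lambda,f')>\frac{k\ell}{6t}>\frac k{12}.$$

For $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in SL_2(\mathbb Z)$, repeat this construction with the basis $de+ce',\ be+ae'$ and its dual basis in the span of $f,f'$. Call the results $z_\gamma$ and $\phi_\gamma$. Direct substitution gives $z(\tau,\tau')=(c\tau+d)\,z_\gamma(\gamma\tau,\tau')$, and hence
$$\phi_\gamma(\gamma\tau)=(c\tau+d)^k\phi(\tau).$$
For $\gamma$ in a subgroup of finite index, the change of basis is induced by an element of $\Gamma$, and then $\phi_\gamma=\phi$. So $\phi$ is an elliptic modular form of weight $k$, and its expansions at the cusps are the $\phi_\gamma$.

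By the hypothesis at the vector $de+ce'$, all exponents of $\phi_\gamma$ also exceed $k/12$. Let $\Delta$ be the discriminant form of weight $12$. Then $\phi^{12}/\Delta^k$ is a holomorphic function on a compact modular curve that vanishes at the cusps. Hence $\phi=0$.

So $F_t$ vanishes at all points $\tau f'+\tau'e'$. Now keep $f$ fixed and vary $f'$. Every rational $Y\in C$ equals $yf'+y'e'$ for some allowed choice of $f'$: take $y=(Y,e')>0$ and $y'=Q(Y)/y>0$. Thus the holomorphic function $F_t$ vanishes on $iC$, and so it vanishes identically. ∎

**Proposition 6.** *Fix an integer $w\ge6$ and let $k=w\ell$. Condition (b) holds on a subspace of $S_k(\Gamma)$ of codimension at most*
$$\Big(\beta\Big(\frac{2\pi^2}{3w}\Big)^{n/2}+o(1)\Big)Vk^n.$$

*Proof.* Put $R=k\ell/6=k^2/(6w)$, and let $e$ run through representatives of the $\Gamma$-orbits of primitive isotropic vectors. By Lemma 5, it suffices to impose one linear condition for each $e$ and each $\overline\Gamma_e$-orbit of vectors $\lambda\in M_e^\vee\cap C$ with $Q(\lambda)\le R$.

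Let $c_e$ be the Lebesgue measure of $\Pi\cap\{Q\le1\}$, normalised so that $M_e^\vee$ has covolume $1$.

**Step 1: $c_e$ is the volume of a horoball.** The map $Y\mapsto\mu=Y/(4\pi Q(Y))$ is a $\overline\Gamma_e$-equivariant diffeomorphism of $C$. Take coordinates $X_j$ in a basis of $M_e$ and coordinates $\mu_j$ in the dual basis. From $(z,\bar z)=4Q(Y)$ we get
$$\omega=\sum_jd\mu_j\wedge dX_j,\qquad p_z(e)=\frac1{4Q(Y)}=4\pi^2Q(\mu).$$
Hence $\operatorname{vol}(\Gamma_e\backslash T_e(4\pi^2))=c_e$. Lemma 3, with $q=0$ and $N=1$, gives
$$\sum_ec_e\le\beta\,(4\pi^2)^{n/2}\,V.\tag{3}$$

**Step 2: there are at most $c_eR^{n/2}+O(R^{(n-1)/2})$ orbits at $e$.** Every orbit meets $\Pi$. Subdivide $\Pi$ into finitely many cones, each spanned by a basis $\lambda_1,\dots,\lambda_n$ of $M_e^\vee$. In one such cone write $\lambda=\sum t_i\lambda_i$ with $t_i\geq 0$. We have $Q(\lambda_i)\ge0$, and $(\lambda_i,\lambda_j)>0$ for $i\ne j$. So $Q$ is nondecreasing in each $t_i$.

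Consider first the lattice points with $Q\le R$ and all $t_i\ge1$. Their unit cubes $\prod(t_i-1,t_i]$ are disjoint and lie in the part of the cone where $Q\le R$. Over all the cones, there are therefore at most $c_eR^{n/2}$ such points.

The remaining points with $0<Q\le R$ have a zero coordinate. Those with just one nonzero coordinate number $O(\sqrt R)$. For the others, order the coordinates so that $t_1\ge t_2\ge\dots\ge t_n=0$. Then $t_2\geq1$ and $t_1t_2=O(R)$. So their number is
$$O\Big(\sum_{t_2=O(\sqrt R)}\frac R{t_2}\,t_2^{\,n-3}\Big)=O(R^{(n-1)/2}).$$

This proves the bound in Step 2. Summing over $e$ and using (3) gives at most $\beta(4\pi^2R)^{n/2}V+o(k^n)$ conditions, as required. ∎

## 6. Proof of Theorem 1

The hypothesis $|\det L|\ge A_n^2$ says that $\beta\le0.525$. For $n\ge11$ we have
$$\Big(\frac{2\pi^2}{3n}\Big)^{n/2}<0.6^{5}<0.1.$$
Take $k=n\ell$. By (F2) and Propositions 4 and 6, the forms in $S_k(\Gamma)$ satisfying both (a) and (b) make up a space of dimension at least
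$$(1-1.8\beta-0.1\beta-o(1))\,Vk^n\ \ge\ (0.0025-o(1))\,Vn^n\ell^n.$$
By (F1), this is a lower bound for the $\ell$-th plurigenus of a smooth projective model of $\mathcal F_L$. So $\mathcal F_L$ is of general type. ∎

This proves Corollary 2, and with it the theorem of [GHS3].

## 7. Two further consequences

**Corollary 7** (Müller–Scheithauer [MS]). *The variety $\mathcal F_{II}^{(3)}$ is of general type.*

*Proof.* Here $n=26$ and $A_{26}<24.01$, so $\beta<13$. Apply Proposition 6 with $w=14$. Since
$$13\,(\pi^2/21)^{13}<13\cdot2^{-13}<1,$$
condition (b) holds on a subspace of $S_{14\ell}(\Gamma)$ whose dimension grows like $\ell^{26}$.

Borcherds' form $\Phi_{12}$ has weight $12$ and character $\det$, and it vanishes on every mirror [B]. Its Fourier expansions are supported in $\overline C$. So multiplication by $\Phi_{12}^\ell$ maps our subspace injectively to forms in $S_{26\ell}(\Gamma)$ satisfying (a) and (b). Now apply (F1). ∎

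For $m\le2$, the variety $\mathcal F^{(m)}_{II}$ has Kodaira dimension $-\infty$ by [GHS3]. Hence $\mathcal F^{(m)}_{II}$ is of general type if and only if $m\ge3$.

**Corollary 8.** *For every even lattice $L$ of signature $(2,n)$ with $n\ge33$, the variety $\mathcal F_L$ is of general type.*

*Proof.* Let $L'$ be a maximal even overlattice of $L$. Its discriminant form is anisotropic, so its discriminant group has at most three generators. By [N, Corollary 1.13.5], $L'$ splits off $2U\oplus E_8(-1)$.

For $n\ge34$ we have $A_n<1$. For $n=33$ the rank is odd, so $|\det L'|\ge2$, while $A_{33}<1.09$. In both cases $\mathcal F_{L'}$ is of general type by Theorem 1. Since $\widetilde O^+(L)\subset\widetilde O^+(L')$, the variety $\mathcal F_L$ is a finite cover of $\mathcal F_{L'}$, and so it is also of general type. ∎
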